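# Approximate Performative Optimality: Tight Guarantees in Decision-Dependent Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** When data react to deployed models, retraining seeks an equilibrium, but the real goal is low loss on the data that the models induce. Known efficient methods for minimizing this loss require it to be convex or require a structural model of the reaction. We determine how well it can be minimized when the reaction is only known to be $\gamma$-Lipschitz. For classification with arbitrary hypothesis classes and any number of players, we give a decentralized method that comes within a factor $1/(1-\gamma)$ of the social optimum, using a number of samples logarithmic in the size of the classes. Any better factor requires exponentially many deployments, even for a central planner, and is computationally hard even when the reaction is known. We prove matching additive bounds for every convex loss, and we show that the plain stochastic gradient method attains the optimal factor for smooth strongly convex losses. We also compute the exact prices of anarchy of performatively stable and Nash equilibria. In the worst case, Nash equilibria are strictly less efficient than stable ones. In classification, both can be unboundedly inefficient at sensitivities where our method is within a factor of two.

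## 1 Introduction

A deployed predictor often changes the population on which it is evaluated. Perdomo et al. (2020) formalized this as *performative prediction* and distinguished two goals. A model is *stable* if retraining on the data it induces returns the same model. It is *optimal* if no other model has smaller loss on its own induced data. Narang et al. (2022) extended the framework to several learners whose data depend on everyone's models. Their game has three natural outcomes: performatively stable equilibria, Nash equilibria, and the social optimum. They gave algorithms for the first two and left open how efficient these are relative to the third.

Stability is now well understood. It is attainable in a mixed sense for every distribution map (Farina and Perdomo, 2026a), and the complexity of pure stability has a sharp threshold (Anagnostides et al., 2026). But stable models can have very large loss (Miller et al., 2021), and much less is known about optimality. The efficient algorithms need convexity of the performative risk or a structural model of the population. Under the basic assumption of the subject, that the distribution map is Lipschitz, the known guarantee for reaching the optimum is exponential in the dimension in the worst case (Jagadeesan et al., 2022).

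This paper asks how close to the optimum efficient learners can get under the Lipschitz assumption, and whether either kind of equilibrium gets that close.

### 1.1 Contributions

The table gives the worst-case ratio of total loss to the social optimum. The parameters $\gamma$ and $\theta$ measure the strength of the performative effects (Section 3). Every entry is tight, and each is infinite from the point at which its denominator vanishes.

| Losses | Nash equilibria | Stable equilibria | Best efficient algorithm |
|---|---|---|---|
| Classification | $\dfrac{1+\gamma}{1-3\gamma}$ | $\dfrac{1}{1-2\gamma}$ | $\dfrac{1}{1-\gamma}$ |
| Smooth, strongly convex | $\dfrac{1}{(1-2\theta^2)^2}$ | $\dfrac{1}{1-\theta^2}$ | $\dfrac{1}{1-\theta^2}$ |

Our main result is the last column, which to our knowledge is new even for a single learner. We introduce an *optimistic weights method* in which each player sees one sample of its own data per round and nothing about the other players (Section 4). For classification it attains the factor $1/(1-\gamma)$ with arbitrary finite hypothesis classes, and both features and labels may shift. No convexity, monotonicity, or parametric form is assumed.

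The same factor holds for every metric loss of negative type. A deterministic variant attains $(1+\gamma)/(1-\gamma)$ for every metric loss. For an arbitrary convex loss and any sensitivity, the method attains an additive gap given by an explicit minimax formula. For smooth strongly convex losses, the repeated stochastic gradient method already attains $1/(1-\theta^2)$, whether or not its iterates converge.

None of these guarantees can be improved (Section 5). A central planner that observes entire distributions needs exponentially many deployments to beat them. Unless $\mathrm{NP}=\mathrm{RP}$, the two factors in the last column cannot be beaten in polynomial time even when the distribution map is given.

The first two columns answer the efficiency question of Narang et al. for these classes of games (Section 6). Accounting for one's own performative effect makes the worst-case outcome strictly worse. Moreover, for $\gamma\in[1/2,1)$ there are classification games in which all no-regret learners are arbitrarily inefficient, although a constant factor is achievable.

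### 1.2 Related Work

**Performative optimality.** Miller et al. (2021) give conditions under which the performative risk is convex. Kim and Perdomo (2023) treat outcomes that depend only on an individual's own decision, and Lin and Zrnic (2024) optimize a fitted model of the distribution map. The closest work to ours is that of Jagadeesan et al. (2022). They introduce the confidence bounds of Lemma 2 and use them to eliminate models, with a rate exponential in a zooming dimension. We use the same bounds as losses for an experts algorithm. Additive comparisons of stable and optimal points appear in Perdomo et al. (2020), and related bounds appear in Hardt et al. (2022). Measuring sensitivity through predictions rather than parameters follows Mofakhami et al. (2023).

**Equilibria and their efficiency.** Farina and Perdomo (2026a,b) find stable mixtures by no-regret learning and by cutting planes. Mahrous and Di Pietro (2026) sharpen the contraction condition of Narang et al., and Yan and Cao (2024) compare stable and Nash equilibria in games with coupled constraints. Our upper bounds on the price of anarchy are smoothness arguments in the sense of Roughgarden (2015) and Roughgarden and Schoppmann (2015).

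**Online learning and hardness.** Our weight update is due to Cesa-Bianchi et al. (2007). Converting weights into a prediction through a pointwise inequality is the idea of Vovk (1998), and optimistic terms in exponential weights appear in Zhang (2022). Lemma 4 is a weighted relative of the moment inequalities studied by Naor and Oleszkiewicz (2019). Our lower bounds hide a random optimum by concentration, as Feige et al. (2011) do for submodular maximization. The passage to computational hardness uses the coding technique of Dobzinski and Vondrák (2012).

## 2 Notation and Preliminaries

We write $[n]=\{1,\dots,n\}$ and $s_+=\max\{s,0\}$. Logarithms are natural. All maps are assumed measurable, all expectations are assumed finite, and gradients are assumed to commute with expectations.

### 2.1 Probability Measures and Metrics

Let $\mathcal P(Z)$ denote the probability measures on a metric space $Z$. We identify a point with its point mass. The distance $W_1(P,Q)$ is the supremum of $\mathbb E_Pf-\mathbb E_Qf$ over 1-Lipschitz functions $f$. The distance $W_2(P,Q)$ is the infimum, over couplings, of the root mean squared distance.

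For a finite metric space $(M,d)$ and $\pi,\pi'\in\mathcal P(M)$, let $d(\pi,\pi')$ be the expected distance between independent draws from $\pi$ and $\pi'$. It equals $W_1(\pi,\pi')$ when either measure is a point mass. The metric has *negative type* if
$$d(\pi,\pi)+d(\pi',\pi')\le 2d(\pi,\pi')\qquad\text{for all }\pi,\pi'\in\mathcal P(M).\tag{1}$$
The zero-one metric has negative type, because the two sides of (1) differ by $\|\pi-\pi'\|_2^2$. So does every metric that embeds isometrically in $\ell_1$, including the absolute, Hamming, Kendall, and tree distances (see Lyons, 2013).

### 2.2 Multiplicative Weights

**Lemma 1** (Cesa-Bianchi et al., 2007). *Let $F$ be a finite set, and let $c^1,\dots,c^T\colon F\to\mathbb R$ and $\eta>0$ satisfy $\eta|c^t|\le 1/2$. Let $\nu^1$ be uniform on $F$, and let $\nu^{t+1}(x)\propto\nu^t(x)(1-\eta c^t(x))$. Then every $x\in F$ satisfies*
$$\sum_t\langle\nu^t,c^t\rangle\le\sum_t\big(c^t(x)+\eta\, c^t(x)^2\big)+\frac{\log|F|}{\eta}.$$

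*Proof.* We have $\prod_t(1-\eta c^t(x))\le\sum_{x'}\prod_t(1-\eta c^t(x'))=|F|\prod_t(1-\eta\langle\nu^t,c^t\rangle)$. Take logarithms and use $-s-s^2\le\log(1-s)\le -s$ for $|s|\le1/2$. ∎

## 3 Decision-Dependent Games and Social Cost

We study the separable games of Narang et al. (2022). Player $i\in[n]$ has a set $X_i$ of deployable models, a hypothesis class $F_i\subseteq X_i$, and a loss $\ell_i\colon X_i\times Z_i\to[0,\infty)$. Put $X=\prod_iX_i$ and $F=\prod_iF_i$. When the profile $y\in X$ is deployed, player $i$ receives data from an unknown distribution $\mathcal D_i(y)$. Define
$$\mathcal L_i^y(x_i)=\mathbb E_{z\sim\mathcal D_i(y)}\,\ell_i(x_i,z),\qquad \mathcal L_i(y)=\mathcal L_i^y(y_i).$$
The *social cost* and the *social optimum* are
$$S(y)=\sum_{i=1}^n\mathcal L_i(y),\qquad \mathrm{OPT}=\inf_{x\in F}S(x).$$
For $n=1$ these are the performative risk and its optimal value.

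**Definition 1** (Equilibria). A profile $y\in F$ is *performatively stable* if $\mathcal L_i(y)\le\mathcal L_i^y(x_i)$ for all $i$ and all $x_i\in F_i$. A distribution over $X$ is *mixed stable* if these inequalities hold in expectation over $y$. A profile $y\in F$ is a *Nash equilibrium* if $\mathcal L_i(y)\le\mathcal L_i(x_i,y_{-i})$ for all $i$ and all $x_i\in F_i$.

The *price of anarchy* of an equilibrium concept over a class of games is the least $\Lambda$ such that every such equilibrium of every game in the class has (expected) social cost at most $\Lambda\cdot\mathrm{OPT}$.

### 3.1 Lipschitz Losses

Each player knows a *discrepancy* $\delta_i(x_i,y_i,z)\ge0$ between models, which vanishes when $x_i=y_i$. Write $\delta_i^y(x_i)=\mathbb E_{z\sim\mathcal D_i(y)}\,\delta_i(x_i,y_i,z)$.

**Assumption 1** (Sensitivity). The loss $\ell_i(x_i,\cdot)$ is 1-Lipschitz for each $x_i\in F_i$, and
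$$\sum_iW_1\big(\mathcal D_i(x),\mathcal D_i(y)\big)\le\gamma\sum_i\delta_i^y(x_i)\qquad\text{for all }x,y\in X.$$

We use this assumption in two settings.

**Setting 1** (Classification and metric losses). The labels form a finite metric space $(M,d)$ with at least two points and diameter at most one. A data point is a pair $z=(u,v)$ of a feature $u\in U_i$ and a label $v\in M$. The set $X_i$ consists of all randomized predictors $U_i\to\mathcal P(M)$, and $F_i$ is any finite set of deterministic predictors $U_i\to M$. We take
$$\ell_i(y_i,z)=d(y_i(u),v),\qquad \delta_i(x_i,y_i,z)=W_1(x_i(u),y_i(u)).$$
The distance between $(u,v)$ and $(u',v')$ is $d(v,v')$ if $u=u'$, and $1$ otherwise. The loss is then automatically 1-Lipschitz. *Classification* is the case of the zero-one metric, for which $W_1$ is the total variation distance.

For example, consider lenders who classify applicants. Assumption 1 says that changing the decisions on a fraction $s$ of the applicants changes the records of at most a fraction $\gamma s$, counted across all lenders. It does not matter whose records change or by what mechanism.

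**Setting 2** (Convex losses). Each $X_i$ equals a compact convex set $K$ of diameter at most one in a finite-dimensional normed space. Each $F_i$ equals a finite set $F_0\subseteq K$ with $|F_0|\ge2$, such as a fine net, and $\delta_i(x_i,y_i,z)=\|x_i-y_i\|$. Let $V$ be a compact metric space. Let $h\colon K\times V\to[0,1]$ be continuous, convex in its first argument, and 1-Lipschitz in its second. A data point is $z=(v,w)\in V\times[0,\gamma]$, with the sum metric, and
$$\ell_i(y_i,z)=h(y_i,v)+w.$$
The term $w$ is a part of the loss that models can affect only through the distribution. Our upper bound includes the case $w\equiv0$, while our lower bound uses $w$.

The next estimate is the performative confidence bound of Jagadeesan et al. (2022), summed over the players.

**Lemma 2** (Confidence bounds). *Under Assumption 1, all $x\in F$ and $y\in X$ satisfy*
$$\Big|S(x)-\sum_i\mathcal L_i^y(x_i)\Big|\le\gamma\sum_i\delta_i^y(x_i).$$

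*Proof.* Sum the inequalities $|\mathcal L_i^x(x_i)-\mathcal L_i^y(x_i)|\le W_1(\mathcal D_i(x),\mathcal D_i(y))$ over $i$. ∎

### 3.2 Smooth Strongly Convex Losses

The standing assumptions of Narang et al. are unaffected when an arbitrary function of $z$ is added to a loss, so they cannot bound a price of anarchy. We control the dependence on $z$ as follows.

**Assumption 2** (Curvature and sensitivity). Each $X_i=F_i$ is a closed convex subset of a Euclidean space, and the following hold.

1. Each $\mathcal L_i^y$ is differentiable and $\alpha$-strongly convex.
2. Each function $z\mapsto\sqrt{\ell_i(x_i,z)}$ is $\sqrt{\beta/2}$-Lipschitz.
3. For all $x,y\in X$, we have $\sum_iW_2(\mathcal D_i(x),\mathcal D_i(y))^2\le\gamma^2\|x-y\|^2$.

In this case we set $\theta=\gamma\sqrt{\beta/\alpha}$.

Item 2 holds for every nonnegative loss with $\beta$-Lipschitz gradient in $z\in\mathbb R^m$, since such a loss satisfies $\|\nabla_z\ell\|^2\le2\beta\ell$. For the squared loss $\|x_i-z\|^2$ we have $\alpha=\beta=2$ and $\theta=\gamma$. The constant $\gamma$ is a joint Lipschitz constant. It is at most $(\sum_i\gamma_i^2)^{1/2}$ when each $\mathcal D_i$ is $\gamma_i$-Lipschitz for $W_2$, and it can be much smaller.

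**Lemma 3.** *Suppose Assumption 2 holds. Fix $x,y\in X$ and put $r=\sqrt{\alpha/2}\,\|x-y\|$. Then*
$$S(y)+\sum_i\langle\nabla\mathcal L_i^y(y_i),x_i-y_i\rangle+r^2\;\le\;\sum_i\mathcal L_i^y(x_i)\;\le\;\big(\sqrt{S(x)}+\theta r\big)^2.\tag{2}$$

*Proof.* The first inequality is strong convexity. For the second, apply the triangle inequality in $L^2$ to an arbitrary coupling and use item 2. This gives
$$\Big|\sqrt{\mathcal L_i^y(x_i)}-\sqrt{\mathcal L_i^x(x_i)}\Big|\le\sqrt{\beta/2}\;W_2(\mathcal D_i(x),\mathcal D_i(y)).\tag{3}$$
Now use the triangle inequality in $\mathbb R^n$, item 3, and the identity $\sqrt{\beta/2}\,\gamma\|x-y\|=\theta r$. ∎

## 4 Algorithms for Approximating the Social Optimum

### 4.1 The Optimistic Weights Method

Retraining judges each hypothesis on data induced by a different model. It may therefore discard a hypothesis that would perform well once deployed. Our method credits each hypothesis with the largest improvement that Lemma 2 allows. It then deploys a model for which the average credit is small.

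Player $i$ keeps a distribution $\nu_i^t$ on $F_i$, initially uniform. Given a step size $\eta$ and an aggregation rule $\mathrm{Agg}\colon\mathcal P(F_i)\to X_i$, each player performs the following in round $t=1,\dots,T$:
$$\left\{\begin{aligned}
&\text{Deploy } y_i^t=\mathrm{Agg}(\nu_i^t)\text{ and sample }z_i^t\sim\mathcal D_i(y^t),\\
&\text{Set } c_i^t(x_i)=\ell_i(x_i,z_i^t)-\gamma\,\delta_i(x_i,y_i^t,z_i^t)\text{ for }x_i\in F_i,\\
&\text{Set } \nu_i^{t+1}(x_i)\propto\nu_i^t(x_i)\big(1-\eta\,c_i^t(x_i)\big).
\end{aligned}\right\}\tag{4}$$

Let $H=\sum_i\log|F_i|$, and let $x^\star\in F$ be optimal. Write $\overline{\mathbb E}$ for the expectation followed by the average over $t\in[T]$. The analysis uses four quantities:
$$a=\overline{\mathbb E}\,S(y^t),\qquad e=\overline{\mathbb E}\sum_i\mathcal L_i^{y^t}(x_i^\star),\qquad r=\overline{\mathbb E}\sum_i\delta_i^{y^t}(x_i^\star),\qquad C=\overline{\mathbb E}\sum_i\langle\nu_i^t,c_i^t\rangle .$$
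Conditioning on the past and applying Lemma 2 gives
$$\overline{\mathbb E}\sum_ic_i^t(x_i^\star)=e-\gamma r\le\mathrm{OPT}.\tag{5}$$
Hence, whenever $\eta|c_i^t|\le1/2$, Lemma 1 yields
$$C\le\mathrm{OPT}+\eta\,\overline{\mathbb E}\sum_ic_i^t(x_i^\star)^2+\frac{H}{\eta T}.\tag{6}$$
A player's optimistic loss need not underestimate its own risk. Only the sum in (5) has this property, and the sum is all we need. This is why the players never have to communicate. It remains to choose an aggregation rule that bounds the true cost in terms of $C$.

### 4.2 Classification and Metric Losses

**Lemma 4** (Aggregation). *Let $(M,d)$ have negative type, and let $\gamma\in[0,1)$. For every $\nu\in\mathcal P(M)$ there is $\pi\in\mathcal P(M)$ such that*
$$(1-\gamma)\,d(\pi,v)+\gamma\,d(\pi,\nu)\le d(\nu,v)\qquad\text{for all }v\in M.\tag{7}$$

*Proof.* By the minimax theorem, it suffices to show that for each $P\in\mathcal P(M)$ some $\pi$ satisfies (7) with $P$ in place of $v$. Take $\pi=(1-\gamma)\nu+\gamma P$. Then
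$$(1-\gamma)d(\pi,P)+\gamma d(\pi,\nu)=\big((1-\gamma)^2+\gamma^2\big)d(\nu,P)+\gamma(1-\gamma)\big(d(P,P)+d(\nu,\nu)\big).$$
By (1), the right side is at most $d(\nu,P)$. ∎

Such a $\pi$ can be found by linear programming. For binary labels there is a closed form. If the minority label has weight $p\le1/2$ under $\nu$, predict it with probability
$$q=\frac{(1-\gamma)p}{1-2\gamma p}.$$
Indeed, (7) is then an equality at the majority label. The sum of the two instances of (7) reads $(1-\gamma)+2\gamma d(\pi,\nu)\le1$, which holds because $p,q\le1/2$. Thus (7) also holds at the minority label. As $\gamma$ increases from $0$ to $1$, this rule moves from the randomized weighted vote to the majority vote.

For $\nu_i\in\mathcal P(F_i)$, let $\nu_i(u)$ be the law of $x_i(u)$ when $x_i\sim\nu_i$. The *sharpened vote* predicts at $u$ a solution of (7) for $\nu_i(u)$, say the one of least Euclidean norm. The *median vote* predicts a label minimizing $d(\nu_i(u),\cdot)$, with ties broken in a fixed order.

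**Theorem 1** (Metric losses). *Consider Setting 1, and suppose Assumption 1 holds with $\gamma<1$. Fix $\varepsilon\in(0,1]$, run (4) with $\eta=\varepsilon(1-\gamma)^2/16$, and put*
$$\Phi_T=(1+\varepsilon)\,\mathrm{OPT}+\frac{22H}{\varepsilon(1-\gamma)^2\,T}.$$

*(a) If $M$ has negative type and the players use the sharpened vote, then*
$$\frac1T\sum_{t=1}^T\mathbb E\,S(y^t)\le\frac{\Phi_T}{1-\gamma}.$$

*(b) Let $M$ be arbitrary and let the players use the median vote. Draw $t$ uniformly from $[T]$, and then draw $\hat x_i\sim\nu_i^t$ for each $i$. The profile $\hat x\in F$ satisfies*
$$\mathbb E\,S(\hat x)\le\frac{1+\gamma}{1-\gamma}\,\Phi_T.$$

*Proof.* Fix $i$ and $t$. Write $z_i^t=(u,v)$, $\nu=\nu_i^t(u)$, and $\pi=y_i^t(u)$. The player's loss is $d(\pi,v)$, and
$$\langle\nu_i^t,c_i^t\rangle=d(\nu,v)-\gamma\,d(\nu,\pi).$$
In case (a), inequality (7) therefore gives $a\le C/(1-\gamma)$.

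In case (b), the definition of the median gives $d(\nu,\pi)\le d(\nu,v)$, and so $d(\nu,v)\le\langle\nu_i^t,c_i^t\rangle/(1-\gamma)$. Since $d(\pi,v)\le d(\nu,\pi)+d(\nu,v)\le2d(\nu,v)$, we obtain $a\le 2C/(1-\gamma)$. Applying Lemma 2 with $x=\hat x$ and $y=y^t$ also gives
$$\mathbb E\,S(\hat x)\le\overline{\mathbb E}\sum_i\big(d(\nu,v)+\gamma\,d(\nu,\pi)\big)\le\frac{1+\gamma}{1-\gamma}\,C.$$

It remains to show that $C\le\Phi_T$. In both cases we know that $a\le2C/(1-\gamma)$. The triangle inequality in $M$ and (5) give $r\le a+e\le a+\mathrm{OPT}+\gamma r$, so that
$$r\le\frac{\mathrm{OPT}}{1-\gamma}+\frac{2C}{(1-\gamma)^2}.$$
Since $|c_i^t|\le1$, we have $(c_i^t)^2\le|c_i^t|\le\ell_i+\gamma\delta_i$. Using (5) again,
$$\overline{\mathbb E}\sum_ic_i^t(x_i^\star)^2\le e+\gamma r\le\mathrm{OPT}+2r\le\frac{3\,\mathrm{OPT}+4C}{(1-\gamma)^2}.$$
Substituting this estimate and the value of $\eta$ into (6) yields
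$$\Big(1-\frac\varepsilon4\Big)C\le\Big(1+\frac{3\varepsilon}{16}\Big)\mathrm{OPT}+\frac{16H}{\varepsilon(1-\gamma)^2T}.$$
Finally, $1+3\varepsilon/16\le(1+\varepsilon)(1-\varepsilon/4)$ and $16\le22(1-\varepsilon/4)$. ∎

In particular, if $\mathrm{OPT}=0$ in a classification game, the expected total number of mistakes is at most $22H/(1-\gamma)^3$ for every horizon $T$.

**Remark 1** (Infinite classes). Suppose the labels are binary and the feature distributions are fixed and known. A class of VC dimension $k$ has a $\tau$-net for the disagreement probability of size $(O(1)/\tau)^k$ (Haussler, 1995). By Lemma 2, replacing each class with such a net increases $\mathrm{OPT}$ by at most $(1+\gamma)n\tau$. Theorem 1 then applies with $H=O(nk\log(2/\tau))$.

### 4.3 Convex Losses

In Setting 2, extend $h$ to measures in each argument by taking expectations. Define
$$\Delta=\max_{\nu\in\mathcal P(F_0)}\ \min_{y\in K}\ \max_{v\in V}\ \Big\{h(y,v)-h(\nu,v)+\gamma\,\mathbb E_{x\sim\nu}\|x-y\|\Big\},\tag{8}$$
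and let $\mathrm{Agg}(\nu)$ be a point that attains the inner minimum. The next theorem holds for every $\gamma\ge0$. Theorem 4 will show that its constant $\Delta$ is optimal for each individual loss $h$.

**Theorem 2** (Convex losses). *Consider Setting 2 under Assumption 1. Let $T\ge4\log|F_0|$ and $\eta=(1+\gamma)^{-1}\sqrt{\log|F_0|/T}$. Then the method (4) satisfies*
$$\frac1T\sum_{t=1}^T\mathbb E\,S(y^t)\le\mathrm{OPT}+n\Delta+2(1+\gamma)\,n\sqrt{\frac{\log|F_0|}{T}}.$$

*Proof.* By (8), we have $\ell_i(y_i^t,z_i^t)\le\langle\nu_i^t,c_i^t\rangle+\Delta$, because the term $w$ appears on both sides. Hence $a\le C+n\Delta$. Now apply (6) with $|c_i^t|\le1+\gamma$ and $H=n\log|F_0|$. ∎

### 4.4 The Repeated Stochastic Gradient Method

Under Assumption 2, curvature takes the place of optimism. Consider the repeated stochastic gradient method analyzed by Narang et al.:
$$z_i^t\sim\mathcal D_i(y^t),\qquad y_i^{t+1}=\operatorname{proj}_{X_i}\big(y_i^t-\eta_i\nabla\ell_i(y_i^t,z_i^t)\big).$$

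**Theorem 3** (Smooth strongly convex losses). *Suppose Assumption 2 holds with $\theta<1$. Then all $x,y\in X$ satisfy*
$$S(y)\le\frac{S(x)}{1-\theta^2}+\sum_i\langle\nabla\mathcal L_i^y(y_i),y_i-x_i\rangle.\tag{9}$$
*Suppose also that $X_i$ has diameter at most $R_i$ and that $\mathbb E_{z\sim\mathcal D_i(y)}\|\nabla\ell_i(y_i,z)\|^2\le G_i^2$ for all $y$. With $\eta_i=R_i/(G_i\sqrt T)$, the iterates satisfy*
$$\frac1T\sum_{t=1}^T\mathbb E\,S(y^t)\le\frac{\mathrm{OPT}}{1-\theta^2}+\frac{\sum_iR_iG_i}{\sqrt T}.$$

*Proof.* The Cauchy–Schwarz inequality with the unit vector $(\sqrt{1-\theta^2},\theta)$ gives
$$\big(\sqrt{S(x)}+\theta r\big)^2\le\frac{S(x)}{1-\theta^2}+r^2.$$
Combining this with (2) proves (9). Next, the projection is nonexpansive, so
$$2\eta_i\,\mathbb E\langle\nabla\mathcal L_i^{y^t}(y_i^t),y_i^t-x_i\rangle\le\mathbb E\|y_i^t-x_i\|^2-\mathbb E\|y_i^{t+1}-x_i\|^2+\eta_i^2G_i^2.$$
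Summing over $t$ shows that the expected inner products have average at most $R_iG_i/\sqrt T$. Average (9) over the iterates and take the infimum over $x$. ∎

The contraction condition for retraining scales as $\gamma/\alpha$, whereas $\theta$ scales as $\gamma/\sqrt\alpha$. For weakly regularized losses, Theorem 3 therefore applies far outside the regime in which retraining is known to converge.

## 5 Lower Bounds

We prove lower bounds against a much stronger kind of algorithm. A *planner* knows everything about the game except the distribution map, and it may use randomness. It adaptively deploys $N$ profiles and observes the full distributions $\mathcal D_1(y),\dots,\mathcal D_n(y)$ at each one. It then outputs a profile $\hat y\in X$.

### 5.1 The Number of Deployments

**Lemma 5** (Hidden optimum). *Let $\mathcal D^0$ be a distribution map whose social cost is everywhere at least $b\ge0$. Let $\sigma$ be a random index, and let $\mathcal D^\sigma$ agree with $\mathcal D^0$ outside a set $B_\sigma\subseteq X$. Suppose that $\Pr(y\in B_\sigma)\le p$ for every fixed $y$. If $(N+1)p\le\xi$, then every planner run on $\mathcal D^\sigma$ satisfies $\mathbb E\,S^\sigma(\hat y)\ge(1-\xi)b$.*

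*Proof.* Run the planner on $\mathcal D^0$. Its $N$ deployments and its output are independent of $\sigma$, so all of them avoid $B_\sigma$ with probability at least $1-\xi$. On this event, the run on $\mathcal D^\sigma$ with the same random seed is identical, and $S^\sigma(\hat y)=S^0(\hat y)\ge b$. On the complementary event, the cost is nonnegative. ∎

**Theorem 4** (Optimality of the guarantees). *Let $\xi\in(0,1)$ and $N+1\le\xi\exp(n\xi^2/2)$. In each case below, for every planner there is a distribution map satisfying the relevant assumption for which the stated bound holds.*

*(a) In Setting 1 with any label space $M$, any $\gamma\in[0,1]$, no features, and two hypotheses per player,*
$$\mathbb E\,S(\hat y)\ge\frac{1-\xi}{1-\gamma+\gamma\xi}\,\mathrm{OPT}>0.$$

*(b) In Setting 2 with any $K$, $F_0$, $h$, and $\gamma$,*
$$\mathbb E\,S(\hat y)\ge\mathrm{OPT}+n\big(\Delta-(1+2\gamma)\xi\big).$$

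*(c) Under Assumption 2 with the squared loss, $X_i=[-1,1]$, and any $\theta\in(0,1)$,*
$$\mathbb E\,S(\hat y)\ge\frac{(1-\xi)(1-\theta^2)}{(1-\theta^2+\theta^2\xi)^2}\,\mathrm{OPT}>0.$$

*Proof.* Parts (a) and (c) share a construction. Let $\sigma$ be uniform on $\{\pm1\}^n$. Given a map $\varphi\colon X_j\to[-1,1]$, define
$$\lambda_\sigma(y)=\Big(\frac1n\sum_j\sigma_j\varphi(y_j)-\xi\Big)_+\in[0,1-\xi],\qquad B_\sigma=\{y:\lambda_\sigma(y)>0\}.\tag{10}$$
Hoeffding's inequality gives $\Pr(y\in B_\sigma)\le\exp(-n\xi^2/2)$. In both parts, $\mathcal D^0$ is obtained from $\mathcal D^\sigma$ by replacing $\lambda_\sigma$ with zero.

*(a)* Let $F_i=\{v_{-1},v_{+1}\}$ consist of two labels at distance $\kappa>0$. Set
$$\varphi(\pi)=\frac{d(\pi,v_{-1})-d(\pi,v_{+1})}{\kappa}.$$
This function takes values in $[-1,1]$, equals $\pm1$ at $v_{\pm1}$, and is $(2/\kappa)$-Lipschitz for $W_1$. Let $\mathcal D_i^\sigma(y)$ put mass $(1+\gamma\lambda_\sigma(y))/2$ on $v_{\sigma_i}$ and the remaining mass on $v_{-\sigma_i}$. Assumption 1 holds because
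$$\sum_iW_1\big(\mathcal D_i^\sigma(x),\mathcal D_i^\sigma(y)\big)=\frac{n\kappa\gamma}2\,|\lambda_\sigma(x)-\lambda_\sigma(y)|\le\gamma\sum_jW_1(x_j,y_j).$$
The triangle inequality gives $S^0\ge b:=n\kappa/2$ and $S^\sigma(y)\ge b(1-\gamma\lambda_\sigma(y))$. The profile $(v_{\sigma_i})_i$ attains the latter bound with $\lambda_\sigma=1-\xi$. Thus $\mathrm{OPT}=b(1-\gamma+\gamma\xi)$ for every $\sigma$. Apply Lemma 5 and fix a worst $\sigma$.

*(c)* Take $\varphi(y_j)=y_j$. Put $\omega=\sqrt{1-\theta^2}$, and let $\zeta$ be a uniform random sign. Let $\mathcal D_i^\sigma(y)$ be the law of
$$\theta^2\lambda_\sigma(y)\,\sigma_i+\frac\omega\theta\big(1-\theta^2\lambda_\sigma(y)\big)\zeta .$$
Coupling through a common $\zeta$ gives
$$\sum_iW_2\big(\mathcal D_i^\sigma(x),\mathcal D_i^\sigma(y)\big)^2\le n(\theta^4+\omega^2\theta^2)\big(\lambda_\sigma(x)-\lambda_\sigma(y)\big)^2\le\theta^2\|x-y\|^2,$$
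so Assumption 2 holds. The variance of the data shows that $S^0\ge b:=n\omega^2/\theta^2$ and that $\mathrm{OPT}>0$. At $y=\sigma$ we have $\lambda_\sigma=1-\xi$, and therefore
$$\mathrm{OPT}\le S^\sigma(\sigma)=n(1-\theta^2\lambda_\sigma)^2\Big(1+\frac{\omega^2}{\theta^2}\Big)=\frac{n(1-\theta^2+\theta^2\xi)^2}{\theta^2}.$$
Lemma 5 again gives the claim.

*(b)* Let $\nu$ attain the maximum in (8), and put $g(y)=\mathbb E_{x\sim\nu}\|x-y\|$. By Sion's minimax theorem, there is $P\in\mathcal P(V)$ such that
$$\min_{y\in K}\{h(y,P)+\gamma g(y)\}=\Delta+h(\nu,P).$$
Denote this value by $b/n$, and note that it lies in $[0,1+\gamma]$. Draw $\sigma_1,\dots,\sigma_n$ independently from $\nu$, and define
$$w^0(y)=\frac\gamma n\sum_jg(y_j),\qquad w^\sigma(y)=\min\Big\{w^0(y),\ \gamma\xi+\frac\gamma n\sum_j\|y_j-\sigma_j\|\Big\}.$$
Under $\mathcal D_i^\sigma(y)$, let $v\sim P$ and $w=w^\sigma(y)\in[0,\gamma]$. Define $\mathcal D^0$ in the same way from $w^0$. Assumption 1 holds because $n|w^\sigma(x)-w^\sigma(y)|\le\gamma\sum_j\|x_j-y_j\|$.

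The two maps differ at $y$ only if $\sum_j\|y_j-\sigma_j\|$ is more than $\xi n$ below its mean. By Hoeffding's inequality, this has probability at most $\exp(-2n\xi^2)$. We also have $S^0\ge b$ and $\mathbb E\,S^\sigma(\sigma)\le n(h(\nu,P)+\gamma\xi)$. Lemma 5 now yields
$$\mathbb E\big[S^\sigma(\hat y)-S^\sigma(\sigma)\big]\ge n\Delta-\xi b-n\gamma\xi\ge n\big(\Delta-(1+2\gamma)\xi\big).$$
Some value of $\sigma$ satisfies this inequality, and $\mathrm{OPT}\le S^\sigma(\sigma)$. ∎

The transition in part (a) is abrupt. For $\gamma<1$, both $H$ and $\mathrm{OPT}$ are proportional to $n$ in these games. For metrics of negative type, Theorem 1 therefore approaches the factor $1/(1-\gamma)$ in a number of rounds independent of $n$, while any smaller factor takes $e^{\Omega(n)}$ rounds. At $\gamma=1$, no constant factor is attainable with $e^{o(n)}$ deployments.

**Remark 2** (One learner). Parts (a) and (c) also hold for a single player. For (a), regard $i$ as a feature drawn uniformly from $[n]$, and use the class of all maps $[n]\to\{v_{-1},v_{+1}\}$. This divides all costs and discrepancies by $n$. For (c), regard $y\in[-1,1]^n$ as a single model with loss $\|y-z\|^2$.

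The factor in Theorem 1(b) is also optimal among methods that use deterministic predictors and handle all metrics.

**Proposition 1** (General metrics). *Let $\gamma\in[0,1)$, $\xi\in(0,1)$, and $m\ge2$. There is a label space with $2m$ points such that, for one player with no features and $F=M$, the following holds. For every planner that deploys and outputs only deterministic predictions and has $N+1\le\xi m$, some map satisfying Assumption 1 gives*
$$\mathbb E\,S(\hat y)\ge(1-\xi)\,\frac{1+\gamma-2/m}{1-\gamma}\,\mathrm{OPT}.$$

*Proof.* Split $M$ into sets $M_1$ and $M_2$ of size $m$, with uniform distributions $\mu_1$ and $\mu_2$. Distinct points have distance $1$ if they lie in the same set and distance $1/2$ otherwise. Let $\mathcal D^0(y)=\mu_2$ for $y\in M_2$, and let $\mathcal D^0(y)=(1-\gamma)\mu_2+\gamma\mu_1$ for $y\in M_1$. For $\sigma$ uniform in $M_1$, obtain $\mathcal D^\sigma$ by replacing $\mu_1$ with the point mass at $\sigma$, at the single model $y=\sigma$.

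Moving a mass of at most $\gamma$ shows that $W_1(\mathcal D^\sigma(x),\mathcal D^\sigma(y))\le\gamma d(x,y)$ on $M$. By convexity of $W_1$, the affine extension to randomized predictions satisfies Assumption 1. The cost $S^0$ equals $1-1/m$ on $M_2$ and $(1+\gamma)/2-\gamma/m$ on $M_1$, whereas $S^\sigma(\sigma)=(1-\gamma)/2$. Apply Lemma 5 on the deterministic models with $p=1/m$ and $b=(1+\gamma)/2-1/m$. ∎

### 5.2 Computational Hardness

Knowing the distribution map does not remove the barrier. We use two published results.

- For fixed $\xi>0$ there is a polynomial-time computable code $\mathrm{Enc}\colon\{0,1\}^k\to\{\pm1\}^n$, with $n$ polynomial in $k$, that is efficiently list decodable: given $s\in\{\pm1\}^n$, all messages whose codewords have inner product at least $\xi n$ with $s$ can be listed in polynomial time (Sudan et al., 2001).
- If a randomized polynomial-time algorithm finds the satisfying assignment of every uniquely satisfiable Boolean formula with constant probability, then $\mathrm{NP}=\mathrm{RP}$ (Valiant and Vazirani, 1986).

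**Theorem 5** (Known distribution maps). *Fix rational $\gamma,\varepsilon\in(0,1)$. Let $\Lambda=1/(1-\gamma)$ for binary classification under Assumption 1, or $\Lambda=1/(1-\gamma^2)$ for the squared loss under Assumption 2. Suppose a randomized polynomial-time algorithm, given a polynomial-time program that computes the distribution map, always outputs $\hat y$ with $\mathbb E\,S(\hat y)\le(1-\varepsilon)\Lambda\cdot\mathrm{OPT}$. Then $\mathrm{NP}=\mathrm{RP}$.*

*Proof.* Use the games of Theorem 4(a) or 4(c), with their values of $b$. Choose a rational $\xi$ so small that $(1-\varepsilon)\Lambda\cdot\mathrm{OPT}\le(1-\varepsilon/2)b$. Given a uniquely satisfiable formula, let $\sigma$ be the encoding of its satisfying assignment.

We claim that the assignment can be recovered in polynomial time from any rational $y\in B_\sigma$. For $\tau\in[-1,1]$, set $s_j^\tau=1$ if $\varphi(y_j)>\tau$, and $s_j^\tau=-1$ otherwise. The average of $s_j^\tau$ over uniform $\tau$ is $\varphi(y_j)$. By (10), one of the at most $n+1$ words $s^\tau$ satisfies $\langle\sigma,s^\tau\rangle>\xi n$. List decoding all these words and testing each message against the formula proves the claim.

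The same procedure evaluates $\mathcal D^\sigma(y)$ from the formula alone. If it finds the assignment, then $\sigma$ is known. Otherwise $y\notin B_\sigma$, and the answer is $\mathcal D^0(y)$. Give this program to the assumed algorithm. Since $S^\sigma\ge b$ outside $B_\sigma$, its output lies in $B_\sigma$ with probability at least $\varepsilon/2$. In that event we recover the assignment. ∎

## 6 Efficiency of Equilibria

We now compare the optimal factors with the two equilibrium concepts. Both of our assumptions become weaker as $\gamma$ increases. A price of anarchy that diverges at some sensitivity is therefore infinite at and above it.

### 6.1 Classification and Metric Losses

**Theorem 6.** *Over games in Setting 1 that satisfy Assumption 1, the following hold.*

*(a) For $\gamma<1/2$, the price of anarchy of stable equilibria, pure or mixed, is $1/(1-2\gamma)$.*

*(b) For $\gamma<1/3$, the price of anarchy of Nash equilibria is $(1+\gamma)/(1-3\gamma)$.*

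*Both values are approached by binary classification games. In (a), these games have a unique mixed stable equilibrium.*

*Proof.* Let $y$ be an equilibrium and let $x^\star$ be optimal. Put $a=S(y)$, $e=\sum_i\mathcal L_i^y(x_i^\star)$, and $r=\sum_i\delta_i^y(x_i^\star)$, taking expectations if $y$ is random. As in Section 4,
$$e\le\mathrm{OPT}+\gamma r\qquad\text{and}\qquad r\le a+e.$$
Stability gives $a\le e$. Hence $r\le2e$, and $a\le e\le\mathrm{OPT}/(1-2\gamma)$.

At a Nash equilibrium, Assumption 1 applied to a unilateral deviation gives
$$\mathcal L_i(y)\le\mathcal L_i(x_i^\star,y_{-i})\le\mathcal L_i^y(x_i^\star)+\gamma\,\delta_i^y(x_i^\star).$$
Thus $a\le e+\gamma r\le\mathrm{OPT}+2\gamma r$, and so $r\le2\,\mathrm{OPT}+3\gamma r$. Combining these two bounds gives $a\le\frac{1+\gamma}{1-3\gamma}\mathrm{OPT}$.

For the lower bounds, take no features and $F_i=M=\{0,1\}$. Let $y_i\in[0,1]$ be the probability that player $i$ predicts $1$, and let $p_i(y)$ be the probability that its label is $1$. Then $\mathcal L_i^y(x_i)=p_i(y)+x_i(1-2p_i(y))$. Assumption 1 says that $p$ is $\gamma$-Lipschitz from $\ell_1$ to $\ell_1$.

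*(a)* For small $\tau>0$, set $p_i(y)=\frac12-\tau+\gamma y_{i-1}$, where $y_0=0$. This map is $\gamma$-Lipschitz. If $y_{i-1}=0$ almost surely, then the stability condition for player $i$ is equivalent to $2\tau\,\mathbb Ey_i\le0$. By induction, $y=0$ is the unique mixed stable equilibrium. Its cost is $n(\frac12-\tau)$, while the all-ones profile costs $n(\frac12+\tau)-(n-1)\gamma$. Let $n\to\infty$ and $\tau\to0$.

*(b)* For $n\ge2$, write $s=\sum_jy_j$ and set
$$p_i(y)=\frac{1+\gamma}2-\gamma\,(2y_i-s)_++\frac\gamma n\,(s-2)_+\in[0,1].$$
At most one of the $n+1$ quantities $2y_1-s,\dots,2y_n-s,\,s-2$ is positive. Hence $p$ is continuous and piecewise affine, and on each piece every column of its Jacobian has $\ell_1$ norm at most $\gamma$. It follows that $p$ is $\gamma$-Lipschitz.

At $y=0$, each player pays $(1+\gamma)/2$. A player who switches to $1$ faces $p_i=(1-\gamma)/2$ and pays the same amount. Thus $0$ is a Nash equilibrium. At the all-ones profile, each player pays $(1-3\gamma)/2+2\gamma/n$. Let $n\to\infty$. ∎

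Part (a) limits every no-regret method. Suppose that each player has sublinear expected regret on its observed losses. Then every weak limit of the law of $y^t$, with $t$ uniform in $[T]$, is mixed stable, as in Farina and Perdomo (2026a). In the games above, the average cost therefore converges to $S(0)$. At $\gamma=1/2$, no-regret players have no finite guarantee, whereas Theorem 1 approaches the factor $2$.

### 6.2 Smooth Strongly Convex Losses

**Theorem 7.** *Over games that satisfy Assumption 2, the following hold.*

*(a) For $\theta<1$, the price of anarchy of pure stable equilibria is $1/(1-\theta^2)$.*

*(b) For $\theta<1/\sqrt2$, the price of anarchy of Nash equilibria is $1/(1-2\theta^2)^2$.*

*Both values are approached with the squared loss. In (b), the games can be taken strongly monotone, with data that depend affinely on the models.*

*Proof.* *(a)* At a stable equilibrium, first-order optimality makes every inner product in (9) nonpositive. This proves the upper bound. In the games of Theorem 4(c), the data induced by $y=0$ have mean zero, so this profile is stable. Its cost is $n\omega^2/\theta^2$, and letting $\xi\to0$ gives the lower bound.

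*(b)* Let $y$ be a Nash equilibrium and let $x\in X$. Put $a_i=\sqrt{\mathcal L_i(y)}$ and $r_i=\sqrt{\alpha/2}\,\|x_i-y_i\|$. Let $a$ and $r$ be the Euclidean norms of these two vectors, so that $a^2=S(y)$. For $s\in(0,1]$, set $x_i^s=y_i+s(x_i-y_i)$. The Nash condition and (3) give
$$a_i\le\sqrt{\mathcal L_i(x_i^s,y_{-i})}\le\sqrt{\mathcal L_i^y(x_i^s)}+\theta s\,r_i.$$
Square both sides, subtract $a_i^2$, divide by $s$, and let $s\to0$. We obtain
$$\langle\nabla\mathcal L_i^y(y_i),x_i-y_i\rangle\ge-2\theta a_ir_i.$$
Substitute this into (2) and apply the Cauchy–Schwarz inequality twice:
$$\big(\sqrt{S(x)}+\theta r\big)^2\ge a^2-2\theta ar+r^2=(r-\theta a)^2+(1-\theta^2)a^2\ge\big(\theta(r-\theta a)+(1-\theta^2)a\big)^2.$$
Taking square roots gives $\sqrt{S(x)}\ge(1-2\theta^2)a$, which is the upper bound.

For the lower bound, let $X_i=\mathbb R$ and $n\ge2$. Put $k=1-2/n$, $\omega=\sqrt{1-\theta^2}$, and $\bar y=\frac1n\sum_jy_j$. With $\zeta$ a uniform random sign, let $\mathcal D_i(y)$ be the law of
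$$\theta k+\theta^2y_i+\omega\big(1+\theta(y_i-2\bar y)\big)\zeta.$$
The map $y\mapsto(y_i-2\bar y)_i$ is an orthogonal reflection. Coupling through $\zeta$ therefore gives $\sum_iW_2^2\le(\theta^4+\omega^2\theta^2)\|x-y\|^2=\theta^2\|x-y\|^2$. Under the squared loss,
$$\mathcal L_i(y)=(\omega^2y_i-\theta k)^2+\omega^2\big(1+\theta(y_i-2\bar y)\big)^2,$$
$$\frac{\partial\mathcal L_i}{\partial y_i}(y)=2\omega^2\big(\omega^2y_i+\theta^2k\,(y_i-2\bar y)\big).$$
Each $\mathcal L_i$ is convex. The vector of individual gradients is a symmetric linear map with eigenvalues $2\omega^2(\omega^2\pm\theta^2k)>0$. The game is thus strongly monotone, and its unique Nash equilibrium is $y=0$, with cost $n(\theta^2k^2+\omega^2)$. The profile with all coordinates equal to $\theta(1+k)$ costs $n(\omega^2-\theta^2k)^2$. The ratio tends to $(1-2\theta^2)^{-2}$ as $n\to\infty$. ∎

For small $\theta$, the worst-case relative excess cost is about $\theta^2$ at stable equilibria and about $4\theta^2$ at Nash equilibria. The last example explains the difference. Each player biases its prediction to reduce the variance of its own data, and in doing so raises the variance of everyone else's data by more in total.

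## 7 Discussion

A Lipschitz bound on the distribution map does not make the optimum efficiently learnable, but it determines exactly how well the optimum can be approximated. For smooth strongly convex losses, the repeated stochastic gradient method already achieves the best worst-case factor, so improving on it requires further structure. For classification, an optimistic method is strictly better in the worst case than either equilibrium concept. These statements are consistent with the experiments of Narang et al., in which the Nash equilibrium of a particular market was the more efficient one.

Several questions remain. The optimistic weights method needs an upper bound on $\gamma$ and takes time linear in $|F_i|$ per round, so an implementation based on empirical risk minimization would be useful. For binary classification with deterministic predictors, our bounds place the optimal factor between $1/(1-\gamma)$ and $(1+\gamma)/(1-\gamma)$ without identifying it. Finally, Theorem 6 shows that any method attaining the optimal factor must give up individual no-regret guarantees. It would be interesting to design incentives under which competing firms would choose to follow such a method.
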